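\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Hinv}{H^2_{\rm inv}}
\newcommand{\Zinv}{Z^2_{\rm inv}}
\newcommand{\Binv}{B^2_{\rm inv}}
\newcommand{\Hu}{H^2_{\rm u}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bu}{\mathcal{B}_{\rm u}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\g}{\mathfrak{g}}
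\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Invariant Hopf $2$-cocycles in positive characteristic]{Invariant Hopf $2$-cocycles for connected affine algebraic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etingof and Gelaki computed the second invariant cohomology group $\Hinv(G)$ of a connected affine algebraic group $G$ over an algebraically closed field of characteristic $0$. We remove the assumption on the characteristic. We prove that in every characteristic $\Hinv(G)$ is commutative, and the map $\Theta$, which assigns to an invariant Hopf $2$-cocycle its $R$-matrix, is injective. In odd characteristic $\Theta$ is bijective, and this gives a formula for $\Hinv(G)$. In characteristic $2$ it need not be surjective, and we describe its image by a cohomological obstruction. For reductive $G$ with scheme-theoretic center $Z$, we obtain $\Hinv(G)\cong\Hom(\wedge^2\widehat Z,k^\times)$ in all characteristics.
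\end{abstract}

\maketitle

\section{Introduction}

The tensor structures on the identity functor of a tensor category, taken up to isomorphism, form a group, known as its \emph{second invariant (or lazy) cohomology group} \cite{Da1,BC}. For the category $\Rep(G)$ of representations of an affine algebraic group $G$ over an algebraically closed field $k$, this group is denoted by $\Hinv(G)$. Its elements are classes of invariant Hopf $2$-cocycles $J$ for the function algebra $\Oo(G)$.

For finite $G$, Davydov \cite{Da2} and Guillot and Kassel \cite{GK} study $\Hinv(G)$ by means of the map $\Theta:[J]\mapsto J_{21}^{-1}J$. It takes values in the set $\B(G)$ of invariant alternating bicharacters supported on commutative normal subgroups. In that setting $\Theta$ can fail to be injective or surjective, and $\Hinv(G)$ can be noncommutative \cite{GK}. Neshveyev and Tuset \cite{NT} computed the analogous group for compact connected groups. Etingof and Gelaki \cite[Theorems 7.4 and 7.8]{EG1} then proved that if $G$ is connected and $k$ has characteristic $0$, then $\Theta$ is bijective and
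\begin{equation}\label{char0}
\Hinv(G)\cong\Hom(\wedge^2\widehat{Z},k^\times)\times(\mathfrak z_{\rm r}\ot\mathfrak z_{\rm u})\times(\wedge^2\g_{\rm u})^G.
\end{equation}
Here $Z=Z_{\rm r}\times Z_{\rm u}$ is the center of $G$, $\widehat Z$ is its character group, and $\mathfrak z_{\rm r},\mathfrak z_{\rm u},\g_{\rm u}$ are the Lie algebras of $Z_{\rm r}$, $Z_{\rm u}$ and the unipotent radical $G_{\rm u}$. Their proof uses the exponential and the logarithm throughout. In characteristic $p>0$ they compute $\Hinv$ for vector groups and finite abelian $p$-groups. The recent work \cite{G2} on Hopf $2$-cocycles for reductive groups is also over $\mathbb C$.

In this paper we treat all connected affine algebraic groups in characteristic $p>0$. Our main result, Theorem \ref{main}, says that \emph{$\Theta$ is always injective and $\Hinv(G)$ is always commutative}, and that
$$\Hinv(G)\cong\Hom(\wedge^2\widehat Z,k^\times)\times\Hom(\widehat Z,Z_{\rm u}(k))\times\Hu(G),$$
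where $Z$ is now the scheme-theoretic center. For odd $p$ the map $\Theta$ is bijective. It identifies $\Hu(G)$ with the set $\Bu(G)$ of pairs $(A,R)$, where $A$ is a commutative normal infinitesimal unipotent subgroup scheme of $G$, and $R$ is a $G$-invariant non-degenerate alternating bicharacter of the Cartier dual of $A$. If moreover $G\subseteq GL_n$ with $n\le p$, then $\Hu(G)\cong(\wedge^2\g_{\rm u})^G$ as in \eqref{char0}. In general $\Hu(G)$ is not a vector space.

For $p=2$ the bijectivity of $\Theta$ is false, already for $\mathbb G_a$ and $SO_{2n+1}$. In this case we describe the subset $\Hu(G)\subseteq\Bu(G)$ by the vanishing of a first cohomology class, rather than by a closed formula. For reductive $G$ we show that $\Hinv(G)\cong\Hom(\wedge^2\widehat Z,k^\times)$ for every $p$, including $p=2$.

The proofs rest on two ideas. First, we replace the logarithm by a fixed point argument for unipotent groups, modelled on Coleman's lemma for finite $p$-groups \cite{C}. Second, we deduce commutativity by showing that the automorphism $[J]\mapsto[J_{21}]$ of $\Hinv(G)$ is the inversion. For odd $p$ this follows by extracting square roots of bicharacters, as is done for groups of odd order in \cite{Da2,GK} and for finite group schemes in \cite{YWZ}. For $p=2$ it is the most difficult part of the paper.

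The paper is arranged as follows. Section 2 contains preliminaries.

In Section 3 we prove that $\Theta$ is injective (Theorem \ref{inj}).

In Section 4 we analyze the support of an invariant Hopf $2$-cocycle, split off the central part of $\Hinv(G)$ (Theorem \ref{split}), and settle the case of odd $p$ (Theorem \ref{odd}).

Section 5 deals with $p=2$. There we prove commutativity (Theorem \ref{two}) and determine the image of $\Theta$ (Theorem \ref{image}).

In Section 6 we state the main theorem, apply it to reductive groups and to large characteristic, and give examples.

\section{Preliminaries}

From now on $k$ is algebraically closed of characteristic $p>0$, and $G$ is a \emph{connected} affine algebraic group over $k$, i.e., a smooth connected affine group scheme. Subgroups are closed subgroup schemes, and need not be reduced. We refer to \cite{DG,H} for standard facts.

\subsection{Group schemes}\label{schemes}
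For an affine group scheme $H$ of finite type, let $\D(H):=\Oo(H)^*$. This is the algebra of endomorphisms of the forgetful functor of $\Rep(H)$. It has a cocommutative coproduct $\Delta:\D(H)\to\D(H\times H)$ and a counit $\varepsilon$, and its grouplike elements are the points of $H(k)$. An element of $\D(H)$ is invertible if and only if it acts invertibly on all simple modules. We always normalize units by $\varepsilon(x)=1$. For a commutative $k$-algebra $\Lambda$, we multiply elements of $\D(H)$ and $H(\Lambda)$ in the convolution algebra $\Hom_k(\Oo(H),\Lambda)$. We write ${}^gx$ for the conjugation action of $g$ on $\D(H)$, and also on $\D(H\times H)$.

Since $G$ is reduced, a polynomial identity which holds on $G(k)$ holds on $G(\Lambda)$ for all $\Lambda$. In particular, centrality, normality and equivariance can be tested on $G(k)$.

A commutative $A$ decomposes canonically as $A_{\rm r}\times A_{\rm u}$, with $A_{\rm r}$ diagonalizable and $A_{\rm u}$ unipotent. We write $\widehat A=\widehat{A_{\rm r}}$ for its character group and, when $A$ is finite, $A^D$ for its Cartier dual. Let $Z$ be the center of $G$, and $G_{\rm u}$ its unipotent radical.

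Let $\A(G)$ be the set of commutative normal infinitesimal unipotent subgroups of $G$. If $A\in\A(G)$, then $A(k)=1$, $A$ acts trivially on simple $G$-modules, and the Frobenius $\Fr$ and the Verschiebung $\Ve$ are nilpotent on $A$. We use the following facts.

\begin{itemize}
\item The map $\Ve:A^{(p)}\to A$ is $G$-equivariant, where $G$ acts on $A^{(p)}$ through its Frobenius morphism. Hence the Frobenius kernel of $G$ acts trivially on the image $\Ve A$.
\item If $\Ve=0$, then $\Oo(A)$ is generated by homomorphisms $A\to\mathbb G_a$.
\item If $\Fr=\Ve=0$, then $A\cong\alpha_p^n$. Such groups are equivalent, via $\Lie$, to vector spaces, and $\Lie(A^D)=\Lie(A)^*$.
\item A minimal nontrivial member $I$ of $\A(G)$ is killed by $\Fr$ and $\Ve$, since their kernels are normal in $G$. So $\Lie(I)$ is a simple $G$-module, and $G_{\rm u}$ acts trivially on $I$.
\end{itemize}

\begin{theorem}[Vasiu \cite{V}]\label{vasiu}
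Let $A\ne1$ be a normal unipotent subgroup of a connected reductive group. Then $p=2$, the group has a direct factor $\prod_iSO_{2n_i+1}$, and $A=\prod_iA_i$, where $A_i\cong\alpha_2^{2n_i}$ is the kernel of the special isogeny $SO_{2n_i+1}\to Sp_{2n_i}$.
\end{theorem}

The weights of $\Lie(A_i)$ are the short roots of $SO_{2n_i+1}$ (both roots if $n_i=1$). None of them is divisible by $2$ in the character lattice.

\subsection{Hopf $2$-cocycles}
A \emph{Hopf $2$-cocycle} for $H$ is an invertible element $J\in\D(H\times H)$ such that
$$(\Delta\ot\id)(J)J_{12}=(\id\ot\Delta)(J)J_{23},\qquad(\varepsilon\ot\id)J=(\id\ot\varepsilon)J=1.$$
For $x\in\D(H)^\times$ set
$$J^x:=\Delta(x)J(x\ot x)^{-1},\qquad\partial x:=\Delta(x)(x\ot x)^{-1},\qquad R^J:=J_{21}^{-1}J.$$
Then $(J^x)^y=J^{yx}$ and $R^{J^x}=(x\ot x)R^J(x\ot x)^{-1}$. We call $J$ \emph{symmetric} if $J=J_{21}$, and \emph{invariant} if it commutes with $\Delta(\D(H))$.

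\begin{lemma}\label{sym}
Every symmetric Hopf $2$-cocycle for $H$ has the form $\partial x$. If $J$ is invariant, then $J^x=J^y$ if and only if $y^{-1}x\in H(k)$.
\end{lemma}

\begin{proof}
A symmetric $J$ defines a symmetric fiber functor on $\Rep(H)$. Its isomorphisms with the standard one form an $H$-torsor \cite[Theorem 3.2]{DM}, and this torsor has a $k$-point. If $J$ is invariant then $J^x=J\,\partial x$, and $\partial x=\partial y$ says that $y^{-1}x$ is grouplike.
\end{proof}

The invariant Hopf $2$-cocycles for $G$ form a group $\Zinv(G)$. The elements $\partial z$ with $z$ central form a central subgroup $\Binv(G)$, and $\Hinv(G):=\Zinv(G)/\Binv(G)$. The map $J\mapsto J_{21}$ induces an automorphism of $\Hinv(G)$. We will often use the identity
\begin{equation}\label{prod}
R^{JJ'}=R^{J'}\cdot J'^{-1}R^JJ'.
\end{equation}

\subsection{Bicharacters and the map $\Theta$}\label{bichar}
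Let $A$ be commutative. A \emph{bicharacter} for $A$ is an invertible element $t\in\D(A\times A)$ with $(\Delta\ot\id)t=t_{13}t_{23}$ and $(\id\ot\Delta)t=t_{12}t_{13}$. Bicharacters are Hopf $2$-cocycles, and they form an abelian group $\Bi(A)$. For endomorphisms $\phi,\psi$ of $A$, the bicharacter $(\phi\ot\psi)t$ depends biadditively on $\phi$ and $\psi$. We call $t$ \emph{skew} if $t_{21}=t^{-1}$, and \emph{alternating} if in addition $\mult(t)=1$, where $\mult$ is the multiplication of $\D(A)$. The last condition says that the Drinfeld element of $t$ is trivial.

If $A\cong\alpha_p^n$ and $\fa=\Lie(A)$, then $\Bi(A)\cong\fa\ot\fa$. The tensor $r=\sum x_i\ot x_i'$ corresponds to $\exp(r):=\prod_i\sum_{j<p}(x_i\ot x'_i)^j/j!$.

For $J\in\Zinv(G)$, the element $R^J$ is a cotriangular structure on $\Oo(G)$. The kernel of the algebra map $\Oo(G)\to\D(G)$, $f\mapsto(f\ot\id)R^J$, is a Hopf ideal. It defines a commutative normal subgroup $\Supp(J)$, the \emph{support} of $J$, and $R^J$ is an invariant non-degenerate skew bicharacter for it (see \cite[Proposition 2.7 and Theorem 4.2]{EG1}). If the support $A$ is finite, then $R^J$ gives a $G$-equivariant isomorphism $A^D\cong A$.

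For a normal subgroup $A$, let $\pi_A:G\to G/A$ be the projection. Then $\Supp(J)\subseteq A$ if and only if $(\pi_A\ot\id)R^J=1$. By \eqref{prod}, such $J$ form a subgroup $\mathcal Z_A$ of $\Zinv(G)$, and it is stable under $J\mapsto J_{21}$.

Following \cite{GK,EG1}, let $\B(G)$ be the set of pairs $(A,R)$, where $A$ is a commutative normal subgroup and $R\in\Bi(A)$ is $G$-invariant, alternating and non-degenerate. Since $R$ determines $A$, we write $R$ for the pair. Let $\Bu(G)$ be the subset where $A\in\A(G)$. We set
$$\Theta([J]):=R^J,$$
and check in Proposition \ref{decomp} that $R^J\in\B(G)$. The classes $[J]$ with $\Supp(J)\in\A(G)$ form a subgroup $\Hu(G)$ of $\Hinv(G)$, because a product of normal infinitesimal unipotent subgroups is again such a subgroup.

\section{The injectivity of $\Theta$}

The following lemma uses the relative trace ideal of modular invariant theory (cf.\ \cite{F}).

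\begin{lemma}\label{fixed}
Let $U$ be a unipotent algebraic group, and let $U(k)$ act on an affine scheme $Y$ of finite type. If $\Oo(Y)$ has an invariant linear functional $\phi$ with $\phi(1)\ne0$, then $U(k)$ has a fixed point in $Y(k)$.
\end{lemma}

\begin{proof}
Since $Y$ is noetherian, some finitely generated subgroup $P\subseteq U(k)$ has the same fixed points in $Y(k)$ as $U(k)$. It is nilpotent and killed by a power of $p$, so it is a finite $p$-group.

Let $\mathfrak T\subseteq\Oo(Y)^P$ be the sum of the ideals $\Tr_Q^P(\Oo(Y)^Q)$ over all proper subgroups $Q\subset P$. We have $\phi(\Tr_Q^Pf)=[P:Q]\phi(f)=0$, so $1\notin\mathfrak T$. As $\Oo(Y)$ is integral over $\Oo(Y)^P$, the ideal $\mathfrak T$ vanishes at some $y\in Y(k)$.

Let $Q$ be the stabilizer of $y$. Choose $f\in\Oo(Y)$ equal to $1$ at $y$ and to $0$ on the rest of the orbit $Py$. Then $f':=\prod_{q\in Q}qf$ is $Q$-invariant and $(\Tr_Q^Pf')(y)=1$. Hence $Q=P$.
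\end{proof}

\begin{proposition}\label{coleman}
Let $C$ be a normal subgroup of $G$, and let $\alpha$ be an automorphism of $G$. Suppose that $x\in\D(C)$ is a unit of $\D(G)$ with $xgx^{-1}=\alpha(g)$ for all $g\in G(k)$. Then $\alpha$ is the conjugation by an element of $C(k)$.
\end{proposition}

\begin{proof}
The image of $x$ in $\D(G/C)$ is $1$, so $\alpha(g)g^{-1}\in C(k)$ for all $g\in G(k)$. Thus $G(k)$ acts on $C$ by $y\mapsto\alpha(g)yg^{-1}$, and $x$ is an invariant functional on $\Oo(C)$ with $x(1)=1$.

Let $B=TU$ be a Borel subgroup, with maximal torus $T$ and unipotent part $U$. By Lemma \ref{fixed}, there is $y\in C(k)$ with $\alpha(v)=yvy^{-1}$ for all $v\in U(k)$. Replacing $x$ by $y^{-1}x$, we may assume that $\alpha|_U=\id$. Since $B(k)$ is the normalizer of $U$ in $G(k)$ \cite[\S23.1]{H}, we have $\alpha(B)=B$.

Let $C_1$ be the centralizer of $U$ in $B(k)\cap C(k)$. It is a closed normal subgroup of $B(k)$. For $s\in T(k)$, the elements $s$ and $\alpha(s)$ act on $U$ in the same way, so $\alpha(s)s^{-1}\in C_1$. Hence $T$ and $\alpha(T)$ are maximal tori of $C_1T$, and so they are conjugate by an element of $C_1$. Modifying $x$ by this element, we may assume that also $\alpha(T)=T$.

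On every simple $G$-module $L$, the operator $x$ is invertible and satisfies $xg=\alpha(g)x$. It therefore preserves the line $L^U$, and $\alpha$ fixes the highest weight of $L$. Highest weights generate $\widehat T$, so $\alpha|_T=\id$. Now the morphism $g\mapsto\alpha(g)g^{-1}$ factors through the complete variety $G/B$. Hence it is constant, and $\alpha=\id$.
\end{proof}

\begin{theorem}\label{inj}
Every symmetric element of $\Zinv(G)$ lies in $\Binv(G)$. Consequently, $\Theta$ is injective.
\end{theorem}

\begin{proof}
Let $J\in\Zinv(G)$ be symmetric. By Lemma \ref{sym}, $J=\partial x$. For $a\in\D(G)$, invariance gives
$$(x\ot x)\Delta(a)(x\ot x)^{-1}=J^{-1}\Delta(xax^{-1})J=\Delta(xax^{-1}).$$
So conjugation by $x$ comes from an automorphism of $G$. By Proposition \ref{coleman} with $C=G$, we have $x=gz$ with $g\in G(k)$ and $z$ central. Thus $J=\partial z$.

Finally, if $R^J=R^{J'}$ then $J'J^{-1}$ is symmetric, so $[J]=[J']$.
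\end{proof}

\section{The support of an invariant Hopf $2$-cocycle}

\subsection{The central part}
The algebra $\D(Z_{\rm r})$ is the algebra of functions on $\widehat Z$. Let $e_\chi$, $\chi\in\widehat Z$, be its primitive idempotents. For $b\in\Hom(\wedge^2\widehat Z,k^\times)$, choose $J_b\in\Bi(Z_{\rm r})$ with $R^{J_b}=b$. This is possible because $\widehat Z$ is a direct sum of cyclic groups. For $\phi\in\Hom(\widehat Z,Z_{\rm u}(k))$, let $J_\phi:=\sum_\chi e_\chi\ot\phi(\chi)\in\Bi(Z)$. Put
$$J_{b,\phi}:=J_bJ_\phi,\qquad R_{b,\phi}:=R^{J_{b,\phi}}.$$
These elements are central in $\D(G\times G)$, and $R_{b,\phi}$ is multiplicative in $(b,\phi)$.

\begin{proposition}\label{decomp}
The map $(b,\phi,R')\mapsto R_{b,\phi}R'$ is a bijection
$$\Hom(\wedge^2\widehat Z,k^\times)\times\Hom(\widehat Z,Z_{\rm u}(k))\times\Bu(G)\to\B(G).$$
Moreover, $R^J\in\B(G)$ for every $J\in\Zinv(G)$.
\end{proposition}

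\begin{proof}
Let $R$ be an invariant skew bicharacter for a commutative normal subgroup $A$. Both $A_{\rm r}$ and $A_{\rm u}$ are normal in $G$. Since $G$ is connected and diagonalizable groups are rigid, $A_{\rm r}\subseteq Z_{\rm r}$. The projections of $A$ onto $A_{\rm r}$ and $A_{\rm u}$ give a decomposition
$$R=R_{\rm rr}R_{\rm ru}R_{\rm ur}R_{\rm uu}$$
into invariant bicharacters, with $R_{\rm ur}=(R_{\rm ru})_{21}^{-1}$.

The factor $R_{\rm rr}$ is a skew bicharacter of the abelian group $\widehat A$, which is a quotient of $\widehat Z$. The factor $R_{\rm ru}$ amounts to a homomorphism $\widehat A\to A_{\rm u}(k)$. By invariance, its values are central in $G$. So $R_{\rm ru}=J_\phi$ for some $\phi$.

Consider the algebra map $\rho:\Oo(A_{\rm u})\to\D(A_{\rm u})$, $f\mapsto(f\ot\id)R_{\rm uu}$. Since $A_{\rm u}$ is unipotent, each $f$ is killed by some iterate of the reduced coproduct. Hence $\rho(f)$ vanishes on a power of the augmentation ideal, i.e., it is supported on a Frobenius kernel of $A_{\rm u}$. As $\Oo(A_{\rm u})$ is finitely generated, one Frobenius kernel serves for all $f$. By skewness, $R_{\rm uu}$ is a bicharacter for this kernel. The element $\mult(R_{\rm uu})$ is a $k$-point of the same kernel, so it equals $1$. Thus $R_{\rm uu}\in\Bu(G)$.

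We conclude that $R$ is alternating if and only if $R_{\rm rr}(\chi,\chi)=1$ for all $\chi\in\widehat A$, and that in this case $R=R_{b,\phi}R_{\rm uu}$ with $b=R_{\rm rr}$. Conversely, every product $R_{b,\phi}R'$ lies in $\B(G)$, and its four components determine $b$, $\phi$ and $R'$. This proves the first claim.

Now let $R=R^J$ and $\chi\in\widehat A$. Then $c:=R_{\rm rr}(\chi,\chi)=\pm1$, and we must show that $c=1$. We may assume $p\ne2$. The $\chi$-eigenspace of $A_{\rm r}$ in $\Oo(G)$ is a nonzero $G$-module; let $L$ be a simple submodule of it. Since $A_{\rm u}$ acts trivially on $L$, the element $R$ acts on $L\ot L$ by $c$. If $\sigma$ is the flip of $L\ot L$, then $J^{-1}\sigma J=\sigma R=c\sigma$. The two eigenspaces of $\sigma$ have different dimensions, so $c=1$.
\end{proof}

\begin{theorem}\label{split}
The map $(b,\phi,[J])\mapsto[J_{b,\phi}J]$ is a group isomorphism
$$\Hom(\wedge^2\widehat Z,k^\times)\times\Hom(\widehat Z,Z_{\rm u}(k))\times\Hu(G)\to\Hinv(G).$$
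\end{theorem}

\begin{proof}
For every $J\in\Zinv(G)$ we have $\Theta([J_{b,\phi}J])=R_{b,\phi}R^J$. By Theorem \ref{inj} and Proposition \ref{decomp}, the map is an injective homomorphism. If $R^J=R_{b,\phi}R'$ with $R'\in\Bu(G)$, then $[J_{b,\phi}^{-1}J]\in\Hu(G)$. So the map is surjective.
\end{proof}

\subsection{Odd characteristic}
Assume that $p$ is odd. Every $A\in\A(G)$ is killed by some power $p^n$, and hence so is $\Bi(A)$. So each $R\in\Bu(G)$ has the square root $R^{1/2}:=R^{(p^n+1)/2}$, which is again an invariant skew bicharacter.

\begin{theorem}\label{odd}
If $p$ is odd, then $\Theta$ is bijective, and $[J_{21}]=[J]^{-1}$ for all $J\in\Zinv(G)$.
\end{theorem}

\begin{proof}
For $R\in\Bu(G)$, the cocycle $J:=J_{b,\phi}R^{1/2}$ is invariant and $R^J=R_{b,\phi}R$. So $\Theta$ is bijective by Proposition \ref{decomp} and Theorem \ref{inj}. Hence every class is represented by such a $J$. This $J$ commutes with $J_{21}$, so $J_{21}J$ is symmetric, and its class is trivial by Theorem \ref{inj}.
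\end{proof}

\section{Characteristic $2$}

Throughout this section $p=2$. In Subsections \ref{adapted} and \ref{beta} we fix $A\in\A(G)$ and $J\in\mathcal Z_A$, and denote images in $G/A$ by a bar.

\subsection{Reduction to the support}\label{adapted}
Call $x\in\D(G)^\times$ \emph{adapted} to $J$ if $J^x\in\D(A\times A)$ and $\bar x$ is central in $\D(G/A)$. The next lemma is a refined analogue of Gelaki's support theorem \cite[Theorem 3.1]{G1}.

\begin{lemma}\label{exists}
Adapted elements exist.
\end{lemma}

\begin{proof}
The cocycle $\bar J$ is invariant and symmetric. By Theorem \ref{inj} for $G/A$, we have $\bar J=\partial z$ with $z$ central. Lift $z^{-1}$ to $x_1\in\D(G)$. This is a unit, since $A$ acts trivially on simple modules. The cocycle $J_1:=J^{x_1}$ satisfies $\bar J_1=1$ and $(\pi_A\ot\id)R^{J_1}=1$. It suffices to find a unit $y$ with $\bar y=1$ and $J_1^y\in\D(A\times A)$, for then $yx_1$ is adapted.

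For a Hopf $2$-cocycle $K$, let $\Oo_K$ be the left $\Oo(G)$-comodule algebra $\Oo(G)$ with product $f\cdot f'=\sum f_1f_1'K(f_2,f_2')$. The two properties of $J_1$ say that $\Oo(G/A)$, with its usual product, is a central subalgebra of $\Oo_{J_1}$. Let $\fm$ be its augmentation ideal, and let $E:=\Oo_{J_1}/\fm\Oo_{J_1}$.

By descent, $G$-equivariant $\Oo(G/A)$-modules are equivalent to $A$-modules, via the fiber at the identity. Hence $E^A=\Oo_{J_1}^G=k\cdot1$. As $A$ is unipotent, $E^A$ is the socle of $E$. So $E$ embeds in the injective comodule $\Oo(A)$, with $1\mapsto1$.

The composite $\Oo(G)\to E\to\Oo(A)$ is a map of left $\Oo(A)$-comodules. It therefore has the form $f\mapsto\Phi(f)|_A$, where $\Phi(f)=\sum f_1y(f_2)$ for some $y\in\D(G)$. It kills $\fm$ and sends $1$ to $1$, so $\bar y=1$ and $y$ is a unit. For $K:=J_1^y$, the map $\Phi$ is an algebra isomorphism $\Oo_{J_1}\to\Oo_K$, and it carries $\fm\Oo_{J_1}$ onto the defining ideal $\mathcal I$ of $A$. So $\mathcal I$ is a two-sided ideal of $\Oo_K$. Hence $K(f,f')=\varepsilon(f\cdot f')=0$ whenever $f$ or $f'$ lies in $\mathcal I$, i.e., $K\in\D(A\times A)$.
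\end{proof}

Since $\D(A)$ is commutative and $A(k)=1$, the map $\partial$ is an injective homomorphism on normalized units of $\D(A)$.

\begin{lemma}\label{unique}
Let $x$ be adapted to $J$, and let $K:=J^x$. The following hold:
\begin{enumerate}
\item $R^K=JJ_{21}^{-1}$.
\item The adapted elements are exactly the elements $vx\gamma$ with $v\in\D(A)^\times$ and $\gamma\in Z(k)$.
\item For $g\in G(k)$, the element ${}^gx$ is adapted, and $u_g:={}^gx\,x^{-1}$ is the unique unit of $\D(A)$ with $\partial u_g={}^gK\,K^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $K$ commutes with $K_{21}$ and $J$ is invariant, we have $R^K=KK_{21}^{-1}=\Delta(x)JJ_{21}^{-1}\Delta(x)^{-1}=JJ_{21}^{-1}$.

(2) The elements $vx\gamma$ are clearly adapted. Let $x'$ be adapted. By (1), $J^{x'}K^{-1}$ is a symmetric Hopf $2$-cocycle for $A$. By Lemma \ref{sym}, $J^{x'}=K\,\partial v=J^{vx}$ for some $v\in\D(A)^\times$, and $\gamma:=(vx)^{-1}x'\in G(k)$. The point $\bar\gamma$ is central in $G/A$. Since $A(k)=1$, it follows that $\gamma$ is central in $G$.

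(3) We have $J^{{}^gx}={}^gK$ and $\overline{{}^gx}=\bar x$. So $x':={}^gx$ is adapted. In the proof of (2) we now get $\bar\gamma=1$, hence $\gamma=1$ and $u_g=v$.
\end{proof}

\subsection{The automorphism $\beta_J$}\label{beta}
The formula $u_g={}^gx\,x^{-1}$ makes sense for $g\in G(\Lambda)$, and defines a morphism from $G$ to the affine space $\D(A)$.

\begin{proposition}\label{props}
Let $x$ be adapted to $J$. The following hold:
\begin{enumerate}
\item The formula $\beta_J(a):=x^{-1}ax$ defines a $G$-equivariant automorphism of $A$, which is independent of $x$. It preserves every $I\subseteq A$ normal in $G$, and it induces on $A/I$ the automorphism attached to the image of $J$ in $G/I$.
\item For $J'\in\mathcal Z_A$ we have $\beta_{JJ'}=\beta_{J'}\beta_J$. Also $\beta_{J_{21}}=\beta_J$, and $\beta_J=1$ if $J$ is symmetric or lies in $\D(A\times A)$.
\item For invariant $t\in\D(A\times A)$, we have $J^{-1}tJ=(\beta_J\ot\beta_J)t$.
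\item For $a\in A(\Lambda)$, we have $u_a=a\cdot\beta_J^{-1}(a)^{-1}$. Moreover, $2(1-\beta_J)=0$ in the endomorphism ring of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K:=J^x$, so that $x\ot x=K^{-1}\Delta(x)J$.

(1) For $a\in\D(A)$, the element $\Delta(a)$ commutes with $K$. Hence
$$(x\ot x)^{-1}\Delta(a)(x\ot x)=J^{-1}\Delta(x^{-1}ax)J=\Delta(x^{-1}ax).$$
So $a\mapsto x^{-1}ax$ is an injective homomorphism $A\to G$. Its composite with $\pi_I$ is trivial on $I$, so it preserves $I$. In particular, it preserves $A$. It is independent of $x$ by Lemma \ref{unique}(2), and therefore equivariant by Lemma \ref{unique}(3). The last claim holds because the image of $x$ in $\D(G/I)$ is adapted to the image of $J$.

(2) Let $x'$ be adapted to $J'$. Since $J$ commutes with $\Delta(x')$, we have
$$(JJ')^{xx'}=K\cdot(x\ot x)J'^{x'}(x\ot x)^{-1}\in\D(A\times A).$$
So $xx'$ is adapted to $JJ'$. The element $x$ is also adapted to $J_{21}$. If $J$ is symmetric we may take $x$ central, by Theorem \ref{inj}. If $J\in\D(A\times A)$ we may take $x=1$.

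(3) This holds because $J=\Delta(x)^{-1}K(x\ot x)$, and $t$ commutes with $\Delta(x)$ and $K$.

(4) The first formula is the identity $u_a=a\cdot xa^{-1}x^{-1}$. Let $S$ be the antipode of $\D(A)$. It is a Hopf automorphism and commutes with $G$. By Lemma \ref{unique}(1), $R^K=(R^{J^{-1}})^{-1}$ is a bicharacter, so it is fixed by $S\ot S$. Therefore $(S\ot S)K=K\,\partial w$ for some $w\in\D(A)^\times$. Applying $S\ot S$ to $\partial u_g={}^gK\,K^{-1}$ and using the injectivity of $\partial$, we get
$$S(u_g)=u_g\cdot{}^gw\,w^{-1}$$
for all $g\in G(k)$, hence for all $g\in G(\Lambda)$. For $g=a\in A(\Lambda)$ this reads $u_a^{-1}=u_a$. Thus $2(1-\beta_J^{-1})=0$, as desired.
\end{proof}

The main property of $\beta_J$ is the following. Its proof uses Proposition \ref{coleman} with a proper subgroup $C$.

\begin{proposition}\label{key}
Let $A_2\subseteq A_1\subseteq A$ be normal subgroups of $G$ such that $W:=A_1/A_2$ is killed by $\Ve$. Then $\beta_J$ induces the identity on $W$.
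\end{proposition}

\begin{proof}
By Proposition \ref{props}(1), we may assume that $A_2=1$. Let $x$ be adapted and $\alpha:=\beta_J^{-1}$. Then $xw=\alpha(w)x$ for all $w\in W(\Lambda)$.

Let $\xi:W\to\mathbb G_a$ be a homomorphism. Since $\mathbb G_a$-torsors over the affine variety $G/W$ are trivial, there is $f\in\Oo(G)$ with $f(gw)=f(g)+\xi(w)$. It also satisfies
$$f(\alpha(w)g)=f(g)+\xi(g^{-1}\alpha(w)g).$$
Let $f_0\in\Oo(G/A)$, and evaluate both sides of $xw=\alpha(w)x$ on $f_0f$. We find that $\bar x$ annihilates the function
$$g\mapsto f_0(g)\big(\xi(g^{-1}\alpha(w)g)-\xi(w)\big)$$
on $G/A$, identically in $w$. The homomorphisms $\xi$ generate $\Oo(W)$. Hence $\bar x$ annihilates the ideal of the closed subscheme $Y\subseteq G/A$ of elements which act on $W$ as $\alpha$.

Since $\bar x(1)=1$, there is a point $y\in Y(k)$. Then $Y=yC$, where $C$ is the kernel of the action of $G/A$ on $W$, and $y^{-1}\bar x\in\D(C)$. As $\bar x$ is central, conjugation by $y^{-1}\bar x$ is the automorphism of $G/A$ given by conjugation by $y^{-1}$. By Proposition \ref{coleman}, it is also given by some $c\in C(k)$. So $yc\in Y(k)$ is central in $G/A$. Its lift to $G(k)$ is central in $G$, because $A(k)=1$. Thus it acts on $W$ both trivially and as $\alpha$.
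\end{proof}

\begin{lemma}\label{minimal}
Suppose that $\Supp(J)\subseteq I\subseteq A$, where $I$ is a minimal nontrivial member of $\A(G)$. Then $\beta_J=1$ on $A$.
\end{lemma}

\begin{proof}
Choose $x$ adapted to $J$ with respect to $I$. It is also adapted with respect to $A$. Since $G_{\rm u}$ acts trivially on $I$, it fixes $J^x$. By Lemma \ref{unique}(3), $x$ commutes with $G_{\rm u}$. So $h:=1-\beta_J$ kills $A\cap G_{\rm u}$, and $h(A)$ is an equivariant quotient of the image of $A$ in the reductive group $G/G_{\rm u}$.

If $h(A)\ne1$, then by Theorem \ref{vasiu} the module $\Lie(h(A))$ has a weight not divisible by $2$. So the Frobenius kernel of $G$ acts nontrivially on $h(A)$. But $h(A)\subseteq\Ve A$, by Proposition \ref{key} applied to $A/\Ve A$. This is a contradiction.
\end{proof}

\subsection{The commutativity of $\Hinv(G)$}

\begin{theorem}\label{two}
Let $p=2$. Every $J\in\Zinv(G)$ commutes with $J_{21}$, and $[J_{21}]=[J]^{-1}$.
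\end{theorem}

\begin{proof}
By Theorem \ref{inj}, it suffices to prove that $N:=J_{21}J$ is symmetric. By Theorem \ref{split}, we may assume that $A:=\Supp(J)$ lies in $\A(G)$. We argue by induction on the order of $A$, for all connected groups $G$ at once.

Write $\Bi(A)$ additively, and set
$$R:=R^J,\qquad R':=R^N,\qquad\beta:=\beta_J,\qquad h:=1-\beta.$$
By \eqref{prod} and Proposition \ref{props}(3),
\begin{equation}\label{Rprime}
R'=R-(\beta\ot\beta)R.
\end{equation}
Consider the invariant bicharacters
$$t:=(h\ot1)R,\qquad Q:=(h\ot h)R.$$
Since $R$ is skew, $R^t=t-t_{21}=(h\ot1+1\ot h)R$. So \eqref{Rprime} says that $R'=R^t-Q$. By \eqref{prod} and Proposition \ref{props}(2), the cocycle $M:=Nt^{-1}\in\mathcal Z_A$ satisfies
$$R^M=-Q,\qquad\beta_M=\beta_N=\beta^2.$$
By Proposition \ref{props}(4), $\beta^2=1+h^2$. Applying $h\ot1$ to \eqref{Rprime}, we also get
\begin{equation}\label{Q}
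Q=(h\ot1)R'-(h^2\ot\beta)R.
\end{equation}

Suppose that $R'\ne0$. Let $A'\subseteq A$ be the support of $N$, and let $I\subseteq A'$ be a minimal nontrivial member of $\A(G)$.

\emph{Step 1: $\Supp(M)\subseteq I$.} By the induction hypothesis, the image of $N$ in $G/I$ is symmetric. This has two consequences. First, $\beta_N$ is trivial on $A/I$, so $h^2(A)\subseteq I$. Second, the isomorphism $A'^D\cong A'$ given by $R'$ maps $(A'/I)^D$ into $I$. By minimality, $A'/I$ is trivial or equivariantly isomorphic to $I^D$. In both cases it is killed by $\Ve$, so $h(A')\subseteq I$ by Proposition \ref{key}. Now \eqref{Q} gives $(\pi_I\ot\id)Q=0$, which is the claim.

\emph{Step 2: $Q=0$.} Assume first that $\Lie(I)$ is the trivial module, so that $I\cong\alpha_2$. Then $\D(I)=k[e]/(e^2)$. Every Hopf $2$-cocycle for $I$ has the form $1+c\,e\ot e$, and so is symmetric. By Step 1 and Lemma \ref{exists}, $R^M$ is trivial, i.e., $Q=0$.

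Assume now that $\Lie(I)$ is nontrivial. We claim that $A'$ is killed by $\Ve$. Otherwise $A'/I\cong I^D$, and $\Ve$ induces a nonzero equivariant map $(I^D)^{(2)}\to I$. This map is an isomorphism by minimality. Then the finite set $\Omega$ of weights of $\Lie(I)$ satisfies $\Omega=-2\Omega$. So $\Omega=\{0\}$, and the simple module $\Lie(I)$ is trivial, contrary to our assumption.

By the claim and Proposition \ref{key}, $h$ kills $A'$. So $(h\ot1)R'=0$. By Step 1 and Lemma \ref{minimal}, $\beta_M=1$. So $h^2=0$. Hence $Q=0$ by \eqref{Q}.

\emph{Step 3.} By Step 2, $M$ is symmetric and $R'=t-t_{21}$. By Theorem \ref{inj}, $M$ is central in $\Zinv(G)$. Substitute $N=Mt$ in the identity $N=J^{-1}N_{21}J$. By Proposition \ref{props}(3), we obtain $t=(\beta\ot\beta)t_{21}$, or equivalently $t_{21}=(\beta\ot\beta)t$. Therefore
$$R'=t-(\beta\ot\beta)t=(h\ot1)\big(R-(\beta\ot\beta)R\big)=(h\ot1)R'.$$
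So $(\beta\ot1)R'=0$. Since $\beta$ is invertible, $R'=0$. This contradiction completes the proof.
\end{proof}

\subsection{The image of $\Theta$}
Let $(A,R)\in\Bu(G)$, and suppose that $R=R^K$ for a Hopf $2$-cocycle $K$ for $A$. For $g\in G(k)$, the cocycle ${}^gK\,K^{-1}$ is symmetric. So it equals $\partial u_g$ for a unique $u_g\in\D(A)^\times$, and $u_{gg'}={}^gu_{g'}\,u_g$. A similar construction for finite groups appears in \cite{EG2}. Any other choice of $K$ has the form $K\,\partial v$, and it replaces $u_g$ by ${}^gv\,u_gv^{-1}$. We thus get a well-defined class
$$o(R)\in H^1(G(k),\D(G)^\times),$$
which is trivial if and only if $u_g={}^gx\,x^{-1}$ for some $x\in\D(G)^\times$ and all $g$.

\begin{theorem}\label{image}
Let $p=2$. An element $(A,R)\in\Bu(G)$ lies in the image of $\Theta$ if and only if $R=R^K$ for some Hopf $2$-cocycle $K$ for $A$, and $o(R)$ is trivial.
\end{theorem}

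\begin{proof}
Suppose $R=R^J$ with $J\in\Zinv(G)$. Let $x$ be adapted to $J$, and let $K:=J^x$. By Lemma \ref{unique}(1) and Theorem \ref{two}, $R^K=JJ_{21}^{-1}=R$. The class $o(R)$ is trivial by Lemma \ref{unique}(3).

Conversely, suppose $R=R^K$ and $u_g={}^gx\,x^{-1}$. Let $J:=K^{x^{-1}}$. Since ${}^gK=K^{u_g}$, we have ${}^gJ=K^{({}^gx)^{-1}u_g}=J$. So $J$ is invariant. By Theorem \ref{two} and the invariance of $R$,
$$R^J=JJ_{21}^{-1}=\Delta(x)^{-1}KK_{21}^{-1}\Delta(x)=R.\qedhere$$
\end{proof}

\section{The structure of $\Hinv(G)$}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $G$ be a connected affine algebraic group over an algebraically closed field $k$ of characteristic $p>0$, and let $Z$ be its scheme-theoretic center. The following hold:
\begin{enumerate}
\item The map $\Theta$ is injective, and the group $\Hinv(G)$ is commutative.
\item There is a natural group isomorphism
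$$\Hinv(G)\cong\Hom(\wedge^2\widehat Z,k^\times)\times\Hom(\widehat Z,Z_{\rm u}(k))\times\Hu(G).$$
\item If $p$ is odd, then $\Theta$ is bijective. It identifies $\Hu(G)$ with $\Bu(G)$, equipped with the product $R\star R':=R'^{1/2}RR'^{1/2}$.
\item If $p=2$, then $\Theta$ identifies $\Hu(G)$ with the set of those $R\in\Bu(G)$ for which $o(R)$ is defined and trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Injectivity is Theorem \ref{inj}. By Theorems \ref{odd} and \ref{two}, the inversion of $\Hinv(G)$ coincides with the automorphism $[J]\mapsto[J_{21}]$. Hence the group is commutative.

(2) This is Theorem \ref{split}.

(3) Bijectivity is Theorem \ref{odd}. For $J=R^{1/2}$ and $J'=R'^{1/2}$, we have $R^{JJ'}=J'^{-1}_{21}RJ'=R\star R'$.

(4) This is Theorem \ref{image}.
\end{proof}

In characteristic $0$ one has $\Hom(\widehat Z,Z_{\rm u}(k))=\mathfrak z_{\rm r}\ot\mathfrak z_{\rm u}$, so (2) has the same shape as \eqref{char0}. Together with \cite{EG1}, Theorem \ref{main} shows that (1) holds in every characteristic, and that $\Theta$ is bijective in every characteristic other than $2$.

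\subsection{Reductive groups}

\begin{corollary}\label{reductive}
If $G$ is connected and reductive, then for every $p$ we have $\Hinv(G)\cong\Hom(\wedge^2\widehat Z,k^\times)$. Here $\widehat Z$ is the quotient of the character lattice by the root lattice.
\end{corollary}

\begin{proof}
Since $Z_{\rm u}=1$, we have to show that $\Hu(G)$ is trivial. For odd $p$ this follows from Theorem \ref{vasiu}.

Let $p=2$, and suppose $J\in\Zinv(G)$ has support $1\ne A\in\A(G)$. By Theorem \ref{vasiu}, $A$ is killed by $\Fr$ and $\Ve$, and $\fa=\Lie(A)$ has a basis of short root vectors $e_\gamma$. Since $R^J$ is skew, non-degenerate and invariant under a maximal torus, we have $R^J=R^K$, where
$$K=\prod_{\gamma>0}(1+c_\gamma\,e_\gamma\ot e_{-\gamma}),\qquad c_\gamma\in k^\times.$$
By Theorem \ref{two} and Lemma \ref{unique}, there is an adapted $x$ with $J^x=K$.

Fix one of these roots $\gamma>0$, and let $g(s)$ be the corresponding root subgroup. It acts on $\fa$ through $Sp_{2n}$ by a transvection. With the standard normalization, it sends $e_{-\gamma}$ to $e_{-\gamma}+s^2e_\gamma$ and fixes the other basis vectors. Hence
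$${}^{g(s)}K\,K^{-1}=1+c_\gamma s^2\,e_\gamma\ot e_\gamma=\partial(1+\sqrt{c_\gamma}\,s\,e_\gamma).$$
So $u_{g(s)}=1+\sqrt{c_\gamma}\,s\,e_\gamma$ for all $s\in k$, hence for $s$ in any $k$-algebra. Over $k[s]/(s^2)$, the point $g(s)$ lies in $A$, and $u_{g(s)}\ne1$. By Proposition \ref{props}(4), $\beta_J\ne1$. This contradicts Proposition \ref{key}.
\end{proof}

\subsection{Large characteristic}

\begin{corollary}\label{large}
Suppose that $p$ is odd and $G\subseteq GL_n$ with $n\le p$. Then $r\mapsto[\exp(r/2)]$ is a group isomorphism $(\wedge^2\g_{\rm u})^G\to\Hu(G)$.
\end{corollary}

\begin{proof}
We may assume that $G_{\rm u}$ lies in the unitriangular group $U_n$. Since $n\le p$, the truncated logarithm is an isomorphism of schemes $U_n\to\Lie(U_n)$, and it satisfies the Campbell--Hausdorff formula.

Let $(A,R)\in\Bu(G)$. By Theorem \ref{vasiu}, $A\subseteq G_{\rm u}$. The logarithm embeds the commutative group $A$ in a vector group, so $\Ve=0$ on $A$. Since $A\cong A^D$, also $\Fr=0$. Thus $R=\exp(r)$ for a unique $r\in(\wedge^2\g_{\rm u})^G$.

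Conversely, let $r\in(\wedge^2\g_{\rm u})^G$. Its components span a $G$-stable subalgebra $\fa$, which is abelian by \cite[Lemma 2.8]{EG1}. The $p$-th power map vanishes on $\fa$, because $n\le p$. So $\fa=\Lie(A)$ for some $A\in\A(G)$ killed by $\Fr$ and $\Ve$, and $\exp(r)\in\Bu(G)$. We have obtained a bijection $(\wedge^2\g_{\rm u})^G\to\Bu(G)$, whose inverse is evaluation on $\log\ot\log$.

It remains to check additivity. Let $r=\sum x_i\ot x_i'$ and $r'=\sum y_j\ot y_j'$ have their components in the abelian ideals $\fa$ and $\fa'$. Since $\fa+\fa'$ is nilpotent of class at most $2$, for $X\in\fa$ and $Y,Y'\in\fa'$ we have
$$\log(e^Ye^Xe^{Y'})=X+Y+Y'+\tfrac12[Y,X]+\tfrac12[X,Y'].$$
The bicharacter $\exp(r)$ pairs homogeneous polynomials of different degrees to zero. So the value of $\exp(r)\star\exp(r')$ on $\log\ot\log$ is
$$r+r'+\tfrac14\sum_{i,j}[y_j,x_i]\ot[y_j',x_i'].$$
By the invariance of $r$, the last sum equals $-\sum[y_j,[y_j',x_i]]\ot x_i'$. This vanishes since $\fa'$ is an abelian ideal.
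\end{proof}

\subsection{Examples}

\begin{example}
The restriction on $p$ in Corollary \ref{large} cannot be dropped. Let $W_m$ be the group of Witt vectors of length $m$, and let $G=W_m\times W_m$. The kernel $A$ of $\Fr^m$ on $W_m$ is Cartier self-dual and has exponent $p^m$. A perfect pairing between the duals of the two copies of $A$ in $G$ is an invariant bicharacter $t$, and $R^t$ has order $p^m$. So $\Hinv(G)$ has an element of order $p^m$. For $m\ge2$ it is therefore not a $k$-vector space.
\end{example}

\begin{example}
For $p=2$, both conditions of Theorem \ref{image} can fail. For $G=\mathbb G_a$, the bicharacter $R=1+e\ot e$ for $\alpha_2$, familiar from \cite{EG3}, lies in $\Bu(G)$. It is not of the form $R^K$, because all Hopf $2$-cocycles for $\alpha_2$ are symmetric.

For $G=SO_{2n+1}$, the invariant symplectic form on $\Lie(\alpha_2^{2n})$ gives an element $R\in\Bu(G)$ which does have the form $R^K$, with $K$ as in the proof of Corollary \ref{reductive}. But $\Hinv(G)$ is trivial by that corollary, so $o(R)$ is nontrivial. In both cases $\Theta$ is not surjective.
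\end{example}

\end{document}
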